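\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hol}{\mathfrak{hol}}

\begin{document}

\title{The Lichnerowicz conjecture for metrics with parallel tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lorentzian Lichnerowicz conjecture for all smooth closed Lorentzian manifolds whose universal cover carries a non-trivial parallel tensor. In arbitrary signature we prove it for decomposable metrics and, in dimension at least five, for pseudo-K\"ahler metrics and metrics with irreducible special holonomy. An example of signature $(6,6)$ shows that a parallel tensor does not suffice in general.
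\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Ferrand and Obata \cite{fe,o2}, the conformal group of a closed Riemannian manifold preserves some metric in the conformal class, unless the manifold is conformal to a round sphere. A conformal group which preserves no such metric is called \emph{essential}. D'Ambra and Gromov \cite{dg} asked whether a closed pseudo-Riemannian manifold with essential conformal group must be conformally flat. This paper answers the question for the main classes of metrics with reduced holonomy.

Frances \cite{fr} showed that the general answer is negative in each signature $(p,q)$ with $p,q\geq2$. The remaining case is the \emph{Lorentzian Lichnerowicz conjecture}. For real-analytic metrics it has been established when the fundamental group is finite \cite{mpe} and, for the identity component of the conformal group, in dimension three \cite{fm}; see also \cite{dfmpz}. Other results assume a large group of symmetries, such as an action of $\mathrm{SL}(2,\R)$ \cite{pe} or local conformal homogeneity \cite{lmz,me}. The closest to ours are those of Leistner and Teisseire \cite{lt} and Mehidi \cite{me} on compact conformal quotients of homogeneous plane waves.

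We assume neither analyticity nor homogeneity, and we consider the whole conformal group, which may be discrete. Call a parallel tensor field \emph{non-trivial} if its value at a point $x$ is not annihilated by $\mathfrak{so}(T_xM)$. Our first result (Theorem~\ref{thmA}) reads: \emph{if the universal cover of a closed Lorentzian manifold of dimension $n\geq3$ has a non-trivial parallel tensor field, then either the conformal group is inessential, or this cover is homothetic to the Einstein universe $\R\times S^{n-1}$}. This applies to all locally decomposable metrics, all Brinkmann metrics and all metrics with a parallel spinor.

In Riemannian geometry, reduced holonomy is known to give a stronger conclusion. Conformal vector fields are Killing on closed K\"ahler manifolds of dimension $n>2$ (Lichnerowicz \cite[\S90]{li}) and on closed locally decomposable manifolds (Tachibana \cite{ta}); see \cite{mo,mp} for further results of this kind. The proofs use the positivity of the metric. Our second result (Theorem~\ref{thmB}) is an indefinite version: \emph{the isometry group of a closed manifold has finite index in its conformal group if the metric is pseudo-K\"ahler with $n\geq6$, or has irreducible special holonomy with $n\geq5$, or is decomposable and not covered by an Einstein universe}. In contrast, Cort\'es and Leistner \cite{cl} found closed \emph{locally} conformally pseudo-K\"ahler manifolds which are essential and not conformally flat.

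We do not prove the full Lorentzian conjecture. The first result leaves out generic restricted holonomy, and the indecomposable restricted holonomy groups which rescale a null line. It also cannot be extended to all signatures: \emph{there is a closed, essential, nowhere conformally flat manifold of signature $(6,6)$ with a non-zero parallel $6$-form} (Proposition~\ref{example}).

The proofs run as follows. A parallel complex or product structure belongs to a finite-dimensional representation of the conformal group. Passing to the Zariski closure reduces the problem to a linear equation for an infinitesimal conformal factor (Section~3). Moroianu and Pilca \cite[Prop.~3.1]{mp} showed that the divergence of a conformal vector field on a K\"ahler manifold is harmonic for purely local reasons. Harmonicity gives no maximum principle in indefinite signature, but we find enough further constraints on the Hessian to argue at the extrema (Section~4).

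A parallel null vector field needs a different treatment (Section~5). We show that it commutes with all its images under conformal maps, because each bracket has constant divergence. It follows that either the conformal class contains a decomposable metric, or the null line is conformally invariant. In the second case an invariant metric is obtained by normalizing the volume.

\section{Preliminaries}

This section fixes the notation and collects some elementary facts. Throughout, $(M,g)$ is a smooth, closed, connected manifold of dimension $n\geq3$ with an indefinite metric, and $\widetilde M$ is its universal cover. The \emph{Einstein universe} of signature $(p,q)$ means here the universal cover of $(S^p\times S^q,-g_{S^p}+g_{S^q})$, where both spheres have radius one. It is conformally flat.

We write $\nabla\varphi$ for the gradient of a function and $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The Levi-Civita connection of $e^{2\varphi}g$ is
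\begin{equation}\label{change}
\nabla'_X=\nabla_X+\di\varphi(X)\Id+\di\varphi\wedge X,
\end{equation}
where $(\di\varphi\wedge X)Y:=\di\varphi(Y)X-g(X,Y)\nabla\varphi$. A conformal vector field $\xi$, with $\mathcal L_\xi g=2\psi g$, satisfies $\mathrm{div}\,\xi=n\psi$ and
\begin{equation}\label{second}
\nabla^2_{X,Y}\xi=R_{X,\xi}Y+\di\psi(X)Y+\di\psi(Y)X-g(X,Y)\nabla\psi .
\end{equation}
It vanishes identically if $\xi$, $\nabla\xi$ and $\di\psi$ vanish at one point. If $\xi$ has no zeros and $a\xi$ is also conformal, then the function $a$ is locally constant. Indeed, the symmetric product of $\di a$ and $g(\xi,\cdot)$ is then a multiple of $g$ of rank at most $2<n$.

\begin{definition}
The metric $g$ is \emph{rigid} if $\Isom(M,g)$ has finite index in $\Conf(M,g)$.
\end{definition}

Conformal vector fields of a rigid metric are Killing, since $\R$ has no proper subgroup of finite index. Note also that every homothety of $M$ is an isometry, as the volume is finite.

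\begin{lemma}\label{covers}
If $g$ is rigid, then $\Conf(M,g)$ is inessential. If the lift of $g$ to a finite cover is rigid, so is $g$. If a finite Galois cover has inessential conformal group, so does $M$.
\end{lemma}

\begin{proof}
A rigid metric has a finite orbit under $\Conf(M,g)$, and the sum of this orbit is invariant. The group $\pi_1(M)$ has finitely many subgroups of each index, so a finite index subgroup of $\Conf(M,g)$ lifts to any given finite cover. This gives the second claim. Finally, an invariant metric on a Galois cover descends to $M$, where it is rigid by the second claim.
\end{proof}

Let $(N,g_N)$ be a connected pseudo-Riemannian manifold of dimension $m\geq2$. If a vector field $v$ satisfies $\nabla v=\mu\,\Id$, then $R_{X,Y}v=\di\mu(X)Y-\di\mu(Y)X$, whence
\begin{equation}\label{conc}
(m-1)\,\di\mu=-\Ric(v,\cdot),\qquad \di\mu\wedge g_N(v,\cdot)=0 .
\end{equation}
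A function $a$ is called \emph{concircular} if $\nabla\di a=\mu g_N$ for some function $\mu$.

\begin{lemma}\label{lconc}
Let $\nabla \di a=\mu g_N$.
\begin{enumerate}
\item[(i)] If $\di a$ and $\mu$ have a common zero, then $a$ is constant.
\item[(ii)] If $a$ is not constant and $\mu$ is also concircular, then $\mu+\kappa a$ is constant for some $\kappa\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{conc}, the pair $(\di a,\mu)$ satisfies a homogeneous linear differential equation along every curve, which gives (i). Where $\di a\neq0$, \eqref{conc} gives $\di\mu=-\kappa\,\di a$ for a function $\kappa$. If $\mu$ is concircular, differentiating shows that $\di\kappa\otimes\di a$ is a multiple of $g_N$, so $\di\kappa=0$. For a suitable constant $\kappa$, the concircular function $\mu+\kappa a$ is thus constant on an open set, and (i) applies.
\end{proof}

The next statement is due to Kiosak and Matveev \cite{km}.

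\begin{lemma}\label{einstein}
If $g$ is Einstein, then $\Conf(M,g)=\Isom(M,g)$.
\end{lemma}

\begin{proof}
If $f^*g=\sigma^{-2}g$, both metrics are Einstein, so $\nabla\di\sigma=\mu g$. At a maximum of $\sigma$ the Hessian is semi-definite, which forces $\mu=0$. By Lemma~\ref{lconc}, $\sigma$ is constant.
\end{proof}

\section{Deformations of parallel structures}

Here we reduce the rigidity of $g$ to a linear problem. By a \emph{parallel structure} we mean a parallel field of endomorphisms $P\neq\pm\Id$ which is either symmetric with $P^2=\pm\Id$, or skew-symmetric with $P^2=-\Id$. For an endomorphism $A$, let $A_-:=\frac12(A-P^{-1}AP)$ be the part anticommuting with $P$.

\begin{definition}
A function $\varphi\in C^\infty(M)$ is a \emph{deformation factor} of $P$ if there is a skew-symmetric field of endomorphisms $B=B_-$ such that
\begin{equation}\label{deform}
\nabla_XB=(\di\varphi\wedge X)_-,\qquad\forall X\in TM.
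\end{equation}
\end{definition}

\begin{prop}\label{reduction}
If all deformation factors of some parallel structure $P$ are constant, then $g$ is rigid.
\end{prop}

\begin{proof}
If $P$ is symmetric, let $V$ be the space of trace-free symmetric conformal Killing $2$-tensors of $g$ and put $w=2$. Otherwise, let $V$ be the space of conformal Killing $2$-forms and put $w=1$. We view elements of $V$ as endomorphisms. In every signature these equations are of finite type and conformally invariant \cite{bceg}. Precisely, $\dim V<\infty$, and $K$ is a solution for $e^{2\varphi}g$ if and only if $e^{-w\varphi}K\in V$. Hence $\Conf(M,g)$ acts linearly on $V$, on the right, by
$$\rho(f)K:=e^{-w\varphi_f}f^*K,\qquad\text{where } f^*g=e^{2\varphi_f}g .$$
Let $\mathbf G\subset \mathrm{GL}(V)$ be the Zariski closure of the image of $\rho$. It is a Lie group with finitely many components.

The trace-free part $P_0$ of $P$ lies in $V$, and $c:=\tr(P_0^2)$ is a non-zero constant. For $K\in V$ put $q_K:=\tr(K^2)$. If $K=\rho(f)P_0$, then $q_K=ce^{-2w\varphi_f}$ and $e^{w\varphi_f}K$ is parallel for $f^*g$. By \eqref{change}, this means that
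\begin{equation}\label{cubic}
2w\,q_K\nabla_XK-w\,\di q_K(X)K-[\di q_K\wedge X,K]=0,\qquad \forall X\in TM.
\end{equation}
These are polynomial equations in $K\in V$, so they hold on the whole orbit $\mathbf GP_0$.

Let $Y$ belong to the Lie algebra of $\mathbf G$, and put $\dot K:=YP_0$ and $\varphi:=-\tr(P_0\dot K)/(wc)$. Differentiating \eqref{cubic} along $e^{tY}P_0$ at $t=0$ gives
$$\nabla_X\dot K+w\,\di\varphi(X)P_0=[P,\di\varphi\wedge X].$$
Taking the parts anticommuting with $P$, we see that the skew-symmetric field $B:=\frac12P^{-1}\dot K_-$ satisfies \eqref{deform}. By assumption, $\tr(P_0\dot K)$ is therefore constant.

Consider the linear map $Q\colon \mathrm{Sym}^2V\to C^\infty(M)$ given by $Q(K\cdot K')=\tr(KK')$. Since $Q(\rho(f)s)=e^{-2w\varphi_f}f^*Q(s)$, its kernel is invariant under the image of $\rho$, and hence under $\mathbf G$. By the previous paragraph, the subspace $\R(P_0\cdot P_0)+\ker Q$ is invariant under the Lie algebra of $\mathbf G$, so under the identity component $\mathbf G^0$. If $\rho(f)\in\mathbf G^0$, it follows that $ce^{-2w\varphi_f}$ is constant, so $f$ is an isometry. These elements form a subgroup of finite index.
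\end{proof}

\section{Conformal rigidity of complex and product structures}

We now solve \eqref{deform} for each of the three kinds of parallel structure. Let $\varphi$ be a deformation factor, $H:=\nabla\di\varphi$ and $b:=g(B\cdot,\cdot)$. Let $T_1,T_2$ be the eigenbundles of $P$, taken in $TM\otimes\C$ if $P^2=-\Id$.

\begin{prop}\label{kaehler}
A pseudo-K\"ahler metric on a closed manifold of dimension $n=2m\geq6$ is rigid.
\end{prop}

\begin{proof}
Here $P$ is skew-symmetric, $T_1=T^{1,0}M$ and $T_2=T^{0,1}M$. For $Y,Z\in T_1$, equation \eqref{deform} reads
$$(\nabla_Xb)(Y,Z)=\di\varphi(Y)g(X,Z)-\di\varphi(Z)g(X,Y).$$
For $W,X\in T_2$ we have $R_{W,X}=0$, so a second differentiation yields
$$H(W,Y)g(X,Z)-H(W,Z)g(X,Y)=H(X,Y)g(W,Z)-H(X,Z)g(W,Y).$$
Contracting $X$ with $Z$ gives $(m-2)H(W,Y)=-\tau g(W,Y)$, where $\tau=\frac12\tr_gH$. One more contraction gives $(2m-2)\tau=0$. As $m\geq3$, the $(1,1)$-part of $H$ vanishes. Thus $\varphi$ is a pluriharmonic function on a closed complex manifold, hence constant. Proposition~\ref{reduction} concludes the proof.
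\end{proof}

For the rest of this section $P$ is symmetric, so $T_1\perp T_2$. We let $X,Y\in T_1$ and $U,W\in T_2$. Then $R_{X,W}=0$, and \eqref{deform} becomes
\begin{equation}\label{split}
(\nabla_Xb)(Y,U)=-\di\varphi(U)g(X,Y),\qquad(\nabla_Wb)(Y,U)=\di\varphi(Y)g(W,U).
\end{equation}
Commuting derivatives gives $-H(W,U)g(X,Y)=H(X,Y)g(W,U)$. So there is a function $\mu$, complex-valued if $P^2=-\Id$, such that
\begin{equation}\label{blocks}
H|_{T_1}=\mu\, g|_{T_1},\qquad H|_{T_2}=-\mu\, g|_{T_2}.
\end{equation}

\begin{prop}\label{product}
If $M$ carries a parallel non-degenerate distribution other than $0$ and $TM$, then either $g$ is rigid, or $\widetilde M$ is homothetic to the Einstein universe.
\end{prop}

\begin{proof}
Let $P$ be the reflection in this distribution and $n_i:=\mathrm{rk}\,T_i$. We may assume $n_2\geq2$. If $g$ is not rigid, there is a non-constant deformation factor $\varphi$. Choose a boundary point $z$ of the set where $\varphi$ attains its maximum. Near $z=(x_0,y_0)$, the manifold is a product $N_1\times N_2$ with connected factors.

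We claim that $\mu(z)\neq0$. Suppose that $\mu(z)=0$. By Lemma~\ref{lconc}, $\varphi$ is constant on $\{x_0\}\times N_2$. This slice then consists of maxima, so $\di\varphi$ and $\mu$ vanish along it. If $n_1\geq2$, the same lemma on each slice $N_1\times\{y\}$ shows that $\varphi$ is constant near $z$.

If $n_1=1$, write the metric of $N_1$ as $\epsilon\,\di t^2$ with $\epsilon=\pm1$, and view $\beta:=b(\partial_t,\cdot)$ as a family of $1$-forms on $N_2$. Let $\di_i$ denote the differential along the $i$-th factor. By \eqref{split}, $\partial_t\beta=-\epsilon\,\di_2\varphi$ and $\nabla^{N_2}\beta=(\partial_t\varphi)g|_{T_2}$. Then \eqref{conc} gives
$$\partial_t^2\beta=-\epsilon\,\di_2\partial_t\varphi=\frac{\epsilon}{n_2-1}\Ric^{N_2}(\beta^\sharp,\cdot).$$
The coefficients of this linear equation for $\beta$ do not depend on $t$, so $\partial_t\beta$ solves it too, with zero initial data at $x_0$. Hence $\di_2\varphi=0$. Then $\mu=0$ and $\partial_t^2\varphi=0$, and again $\varphi$ is constant near $z$. Both cases contradict the choice of $z$, which proves the claim.

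Since $H\leq0$ at $z$, \eqref{blocks} now shows that $g$ is definite on $T_1$ and on $T_2$, with opposite signs. Write $g=\pm(g_1-g_2)$ with $g_i$ positive definite on $T_i$. The distributions $T_i$ are parallel for the complete Riemannian metric $g_1+g_2$, so $\widetilde M=M_1\times M_2$ by de Rham's theorem. After changing the sign of $\mu$ if necessary, the Hessian of $\varphi$ along $M_i$ is $\mu g_i$ for $i=1,2$.

The function $a:=\varphi(x_0,\cdot)$ on $M_2$ is bounded, concircular and non-constant. The function $\mu(x_0,\cdot)$ is concircular as well, since $n_1\mu$ is the Laplacian of $\varphi$ in the variables of $M_1$. By Lemma~\ref{lconc}, $\nabla\di a=(C-\kappa_2a)g_2$ with constants $C,\kappa_2$. Along a unit speed geodesic issuing from $y_0$ we get a bounded non-constant solution of $a''=C-\kappa_2a$ on $\R$, so $\kappa_2>0$. By Obata's theorem \cite{o1}, the complete manifold $M_2$ is a sphere of curvature $\kappa_2$. If $n_1=1$, we are done.

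If $n_1\geq2$, then $M_1$ is likewise a sphere of some curvature $\kappa_1>0$, and \eqref{conc} gives $\di_i\mu=-\kappa_i\di_i\varphi$ on $\widetilde M$. Thus $(\kappa_1-\kappa_2)\di_1\di_2\varphi=0$. If $\di_1\di_2\varphi$ vanished identically, then $\mu$ would be constant along $M_2$, and so would $\varphi$, which is false. Therefore $\kappa_1=\kappa_2$.
\end{proof}

\begin{prop}\label{norden}
If $M$ carries a parallel symmetric endomorphism $P$ with $P^2=-\Id$, then $g$ is rigid.
\end{prop}

\begin{proof}
Here $n=2m$ with $m\geq2$, $P$ is a complex structure, and the restriction of $g$ to $T_1=T^{1,0}M$ is a holomorphic Riemannian metric. Let $\varphi$ be a deformation factor. Conjugating \eqref{blocks} shows that $\mu$ is purely imaginary. Moreover $\int_M\mu\,\vol_g=0$, because $m\mu$ is the divergence of the $T_1$-component of $\nabla\varphi$.

Let $\mathcal S$ be the space of complex functions whose Hessian has the form \eqref{blocks}. For every element of $\mathcal S$, in particular for $\varphi$, the argument for \eqref{conc} and the equality $R_{X,W}=0$ give
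\begin{equation}\label{third}
\begin{aligned}
(m-1)\di\mu(X)&=-\Ric(\nabla\varphi,X),&(\nabla_YH)(X,U)&=\di\mu(U)g(X,Y),\\
(m-1)\di\mu(U)&=\Ric(\nabla\varphi,U),&(\nabla_WH)(X,U)&=-\di\mu(X)g(U,W).
\end{aligned}
\end{equation}
So $(\di\varphi,H)$ satisfies a closed linear system, and an element of $\mathcal S$ which is constant on an open set is constant. Let $\Delta_i$ be the trace of the Hessian over $T_i$, so that $m\mu=\Delta_1\varphi=-\Delta_2\varphi$. Covariant derivatives along $T_1$ commute with those along $T_2$. The Hessian of $\mu$ therefore equals $-\frac1m(\Delta_2\mu)g$ on $T_1$ and $-\frac1m(\Delta_1\mu)g$ on $T_2$. Taking a trace gives $\Delta_1\mu=-\Delta_2\mu$, so $\mu\in\mathcal S$.

Suppose that $\varphi$ is not constant. Then it is not pluriharmonic, so there is a connected open set on which $\di\varphi$ and the $(1,1)$-part $H^{1,1}$ have no zeros. The proof of Lemma~\ref{lconc}(ii), applied along $T_1$, shows that $\partial\mu=-\kappa\,\partial\varphi$ there, with $\partial\kappa=0$. By \eqref{third}, $(m-1)\kappa$ is an eigenvalue of the holomorphic endomorphism $\Ric|_{T_1}$. An antiholomorphic root of a monic polynomial with holomorphic coefficients is constant, as one sees by treating $z$ and $\bar z$ as independent variables. So $\kappa$ is constant.

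Conjugation gives $\bar\partial\mu=\bar\kappa\,\bar\partial\varphi$. Comparing the mixed second derivatives of $\mu$ gives $(\kappa+\bar\kappa)H^{1,1}=0$. Hence $\kappa\in i\R$, and $\mu+\kappa\varphi\in\mathcal S$ is constant on an open set, thus on $M$.

If $\kappa=0$, then $H$ is parallel by \eqref{blocks} and \eqref{third}. It is non-positive at a maximum of $\varphi$ and non-negative at a minimum, so it vanishes. Then $\di\varphi$ is parallel and has a zero, a contradiction.

If $\kappa\neq0$, add a real constant to $\varphi$ so that $\mu=-\kappa\varphi$. Then $\varphi$ has mean zero, so $\max\varphi>0>\min\varphi$. On $T_1\oplus\C$ define a Hermitian form and a connection by
\begin{align*}
\langle(X,s),(Y,t)\rangle&:=H(X,\bar Y)+\bar t\,\di\varphi(X)+s\,\di\varphi(\bar Y)+s\bar t\,\varphi,\\
D_Z(X,s)&:=\big(\nabla_ZX+sZ_1,\ \di s(Z)-\kappa\, g(Z_1,X)\big),
\end{align*}
where $Z_1$ is the $T_1$-component of $Z\in TM$. By \eqref{blocks} and \eqref{third}, the form is $D$-parallel, so its signature is constant.

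At a maximum of $\varphi$ we have $\di\varphi=0$, $H\leq0$ and $\mu\neq0$. Thus $H(X,\bar X)\leq0$. Equality would put the real and imaginary parts of $X$ in the kernel of $H$, and then $X=0$ by \eqref{blocks}. The form therefore has $m$ negative directions and one positive direction. At a minimum, the same argument gives $m$ positive directions and one negative direction. As $m\geq2$, this is a contradiction. So $\varphi$ is constant, and Proposition~\ref{reduction} applies.
\end{proof}

\section{Conformal groups of locally Brinkmann manifolds}

In this section $g$ is Lorentzian and time-orientable. We call it \emph{locally Brinkmann} if it has a parallel null line field $\ell$ whose lift to $\widetilde M$ is spanned by a parallel vector field $L$. The form $\eta:=g(L,\cdot)$ is then closed, and deck transformations multiply it by positive constants. So $\ell^\perp$ is tangent to a foliation $\cF$ of $M$ whose holonomy maps are increasing and affine in a primitive of $\eta$. A function is \emph{basic} if it is constant on the leaves. By \eqref{change},
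\begin{equation}\label{basic}
L \text{ is parallel for } e^{2\varphi}g\quad\Longleftrightarrow\quad \varphi\text{ is basic}.
\end{equation}

\begin{lemma}\label{fibration}
Let $\theta\not\equiv0$ be a closed $1$-form on $M$ which vanishes on $\ell^\perp$ and has a zero. Then the leaves of $\cF$ are the fibres of a fibration $M\to S^1$.
\end{lemma}

\begin{proof}
In a foliation chart $\theta=a(u)\di u$, so its zero set $\Sigma$ is a compact union of leaves. Fix a vector field $N$ transverse to $\cF$. For $y\notin\Sigma$, let $\tau_\pm(y)\in(0,\infty]$ be the integral of $|\theta|$ along the forward, respectively backward, $N$-orbit of $y$, stopped at its first point in $\Sigma$ if there is one.

All points in some neighbourhood of $\Sigma$ are carried into $\Sigma$ by the flow at a time in $(-1,1)$. Outside this neighbourhood, $|\theta(N)|\geq c>0$. An orbit segment of duration $T$ which avoids $\Sigma$ thus has integral at least $c(T-2)$. So $\tau_\pm$ is finite exactly when the half-orbit meets $\Sigma$, and a bound on $\tau_\pm$ bounds the hitting time.

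A foliation chart along the orbit segment shows that the set $\{\tau_\pm<\infty\}$ is open, and that $\tau_\pm$ is smooth on it with differential equal to $\theta$ up to sign. By the bound on hitting times, the finite level sets of $\tau_\pm$ are closed in $M\setminus\Sigma$. They are hypersurfaces tangent to $\cF$, so their components are leaves. In particular, $\tau_+$ and $\tau_-$ are constant on leaves. Since $\min(\tau_+,\tau_-)$ tends to zero near $\Sigma$, no leaf outside $\Sigma$ accumulates on $\Sigma$. Hence all leaves in the non-empty open set $\{\tau_+<\infty\}$ are compact.

Let $O\neq\emptyset$ be the interior of the union of all compact leaves. By Haefliger's theorem \cite{ha}, the union of the compact leaves of a codimension one foliation on a closed manifold is closed. So every leaf $F\subset\overline O$ is compact. A holonomy germ of $F$ fixes all nearby points lying on compact leaves, since otherwise such a leaf would meet a compact transversal infinitely often. Being affine, the germ is trivial. Reeb stability gives $F\subset O$. Thus $O=M$, all leaves are compact with trivial holonomy, and the lemma follows.
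\end{proof}

\begin{lemma}\label{killing}
Let $Z$ be a conformal vector field on $\widetilde M$ which is orthogonal to $L$, and which each deck transformation multiplies by a constant. Then $Z$ is Killing.
\end{lemma}

\begin{proof}
Write $\mathcal L_Zg=2\psi g$. Since $g(\nabla_XZ,L)=0$ for all $X$, we get $[L,Z]=\nabla_LZ=2\psi L$. This field is conformal, so $\psi$ is constant. If $\psi\neq0$, the deck transformations must preserve $Z$, because they are isometries. Then $Z$ descends to a vector field of constant non-zero divergence on the closed manifold $M$, which is impossible.
\end{proof}

\begin{prop}\label{two}
Let $g$ and $g'=e^{2\varphi}g$ be locally Brinkmann metrics on $M$, with null line fields $\ell$ and $\ell'$. Then either $\ell=\ell'$, or the two lines are distinct at every point and are both parallel for some metric on $M$ conformal to $g$.
\end{prop}

\begin{proof}
Choose the parallel fields $L,L'$ on $\widetilde M$ with opposite time orientations, so that $h:=g(L,L')\geq0$. The zeros of $h$ are the points where $\ell=\ell'$. We have $\mathcal L_{L'}g=2\psi g$ with $\psi=-\di\varphi(L')$, and \eqref{change} gives
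\begin{equation}\label{Lprime}
\nabla_XL'=-\di\varphi(X)L'+\psi X+g(X,L')\nabla\varphi .
\end{equation}
The conformal vector field
$$Z:=[L,L']=\nabla_LL'=h\nabla\varphi-\di\varphi(L)L'-\di\varphi(L')L$$
is orthogonal to $L$ and $L'$. By Lemma~\ref{killing} it is Killing for both $g$ and $g'$. Hence $\di\varphi(Z)=0$ and $g(Z,Z)=h\,\di\varphi(Z)=0$. Where $h\neq0$, the orthogonal complement of $L$ and $L'$ is spacelike, so $Z=0$. In the interior of $\{h=0\}$, $L'$ is a locally constant multiple of $L$, so again $Z=0$. By continuity, $\nabla_LL'=0$ everywhere. It follows that
$$\di h(X)=g(L,\nabla_XL')=2\psi\,\eta(X)-g(\nabla_LL',X)=2\psi\,\eta(X).$$
Thus $h$ is basic, $\di\psi=\nu\eta$ for some function $\nu$, and $\nabla\di h=2\nu\,\eta\otimes\eta$.

{\bf Case 1: $h$ has a zero.} The set $\{h=0\}$ covers a compact subset of $M$, so the restriction of $\sigma:=e^{-\varphi}$ to it has a maximum, at some point $x$. Let $F\subset\widetilde M$ be the leaf through $x$. It is totally geodesic and consists of minima of $h$, so $\psi=0$ and $\nu\geq0$ on $F$.

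For $X$ tangent to $F$, \eqref{Lprime} reduces to $\nabla_XL'=-\di\varphi(X)L'$. Hence $L'=c\,\sigma L$ along $F$, with a constant $c<0$. As $R_{X,L}=0$, formula \eqref{second} for $\xi=L'$ gives
$$c\,(\nabla\di\sigma)(X,Y)=-\nu\, g(X,Y),\qquad\forall X,Y\in TF.$$
At $x$ the left-hand side is positive semi-definite. Since $T_xF$ contains spacelike vectors, $\nu(x)=0$, that is, $\di\psi$ vanishes at $x$. Moreover $\di\varphi$ vanishes on $T_xF$, so $\nabla\varphi$ is a multiple of $L'$ at $x$, and \eqref{Lprime} gives $\nabla L'=0$ there. The conformal vector field $L'-c\,\sigma(x)L$ therefore vanishes identically, and $\ell=\ell'$.

{\bf Case 2: $h>0$.} By symmetry, $h':=g'(L,L')=e^{2\varphi}h$ is basic for the foliation $\cF'$ tangent to $\ell'^\perp$. By \eqref{basic}, both $L$ and $L'$ are parallel for the metric $g/h=g'/h'$ on $\widetilde M$. It remains to show that $h$ descends to $M$.

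The forms $\theta:=\di\log h$ and $\theta':=\di\log h'$ descend to $M$, and $\theta'-\theta=2\di\varphi$. At a critical point of $\varphi$ they coincide, so they vanish on $\ell^\perp+\ell'^\perp$, which is the whole tangent space. Suppose that they are not exact. By Lemma~\ref{fibration}, $\cF$ and $\cF'$ are given by fibrations $\pi,\pi'\colon M\to S^1$, and $\theta'$ is the pull-back under $\pi'$ of a form with non-zero integral. On a fibre of $\pi$, the form $\theta'=2\di\varphi$ is exact. So the restriction of $\pi'$ to this compact fibre lifts to $\R$ and has a critical point. There $\ell^\perp=\ell'^\perp$, contradicting $h>0$. Hence $\theta$ is exact and $h$ descends.
\end{proof}

\begin{prop}\label{brinkmann}
The conformal group of a closed locally Brinkmann manifold is inessential.
\end{prop}

\begin{proof}
Put $G:=\Conf(M,g)$. If some $f\in G$ does not preserve $\ell$, apply Proposition~\ref{two} to $g$ and $f^*g$. We obtain a metric in the conformal class with a parallel Lorentzian plane field and a parallel null line field. The Einstein universe has no parallel null line, so this metric is rigid by Proposition~\ref{product}, and $G$ is inessential.

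Assume now that $G$ preserves $\ell$. Let $f\in G$, write $f^*g=\lambda^2g$ with $\lambda>0$, and choose a lift $\tilde f$ to $\widetilde M$. The conformal vector field $\tilde f^*L$ is proportional to $L$, so $\tilde f^*L=cL$ with $c$ constant. By \eqref{basic}, $\lambda$ is basic. If all these functions $\lambda$ are constant, then $G=\Isom(M,g)$. Otherwise, Lemma~\ref{fibration} with $\theta=\di\lambda$ shows that $\cF$ is given by a fibration $\pi\colon M\to S^1=\R/\mathbb Z$, and $G$ acts on $S^1$.

We claim that $G$ preserves a smooth positive density on $S^1$. Lift $\pi$ to a function $t$ on $\widetilde M$. Write $|\eta|=e(t)|\di t|$ and $\pi_*\vol_g=v(t)|\di t|$, with $e,v>0$. The diffeomorphism $\bar f$ of $\R$ induced by $\tilde f$ satisfies
$$\bar f^*(e|\di t|)=|c|\lambda^2e|\di t|,\qquad \bar f^*(v|\di t|)=\lambda^nv|\di t| .$$
Hence it multiplies the density $(e^nv^{-2})^{1/(n-2)}|\di t|$ by a constant. A primitive $s$ of this density identifies $\R$ with an open interval $I$ on which all the maps $\bar f$ are affine. In particular, $t\mapsto t+1$ becomes an increasing affine bijection of $I$ without fixed points, so $I$ is unbounded.

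If $I=\R$, this bijection is a translation. The maps $\bar f$ normalize the group it generates, so they preserve $|\di s|$. If $I$ is a half-line, we may assume $I=(0,\infty)$, and then they preserve $|\di s|/s$. This proves the claim.

Rescale $g$ by a basic function to a metric $g_0$ for which $\pi_*\vol_{g_0}$ is this invariant density. For $f\in G$ we have $f^*g_0=\lambda_0^2g_0$ with $\lambda_0>0$ basic, and $f$ multiplies $\pi_*\vol_{g_0}$ by $\lambda_0^n$. So $\lambda_0=1$.
\end{proof}

\section{Conformal groups and special holonomy}

We can now prove the two main results, beginning with the Lorentzian one.

\begin{theorem}\label{thmA}
Let $(M,g)$ be a smooth closed connected Lorentzian manifold of dimension $n\geq3$ whose universal cover carries a non-trivial parallel tensor field. If $\Conf(M,g)$ is essential, then $\widetilde M$ is homothetic to $(\R\times S^{n-1},-\di t^2+g_{S^{n-1}})$. In particular, $g$ is conformally flat.
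\end{theorem}

\begin{proof}
By Lemma~\ref{covers} we may assume that $M$ is time-orientable. Let $\hol$ be the holonomy algebra at a point $x$, and let $E_0\subset T_xM$ be the subspace it annihilates. The full holonomy group preserves $E_0$.

If $E_0=T_xM$, then $g$ is flat and Lemma~\ref{einstein} applies. If $E_0$ is degenerate, its radical is a null line which makes $g$ locally Brinkmann, and Proposition~\ref{brinkmann} applies. If $E_0$ is non-degenerate, non-zero and proper, Proposition~\ref{product} applies. So assume that $E_0=0$.

Let $\mathfrak h\subsetneq\mathfrak{so}(T_xM)$ be the annihilator of the parallel tensor. It is an algebraic Lie algebra containing $\hol$, so it annihilates no non-zero vector. We claim that it preserves a non-zero spacelike subspace. By a theorem of Di Scala and Olmos \cite{do}, no proper subalgebra of $\mathfrak{so}(1,n-1)$ is irreducible. If $\mathfrak h$ preserves a proper non-zero non-degenerate subspace, the claim is clear.

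Otherwise $\mathfrak h$ preserves a null line $\ell$, on which some element acts non-trivially. The hyperbolic part $A$ of this element belongs to $\mathfrak h$. After scaling, $A$ has eigenvalues $1,0,-1$, with eigenspaces $\ell$, a spacelike subspace $S$, and a null line $\ell'$. Decomposing under $\mathrm{ad}_A$ gives
$$\mathfrak h=\mathfrak h_0\oplus(\ell\wedge W),\qquad W\subset S,$$
where $\mathfrak h_0$ commutes with $A$ and preserves $S$ and $W$. In a finite-dimensional $\mathfrak{sl}_2$-module, a vector of weight zero killed by the raising operator is also killed by the lowering operator. So if $W=S$, the tensor is killed by both $\ell\wedge S$ and $\ell'\wedge S$. These generate $\mathfrak{so}(T_xM)$, a contradiction. Hence $S\cap W^\perp$ is a non-zero invariant spacelike subspace, as claimed.

Let $E,E'$ be spacelike $\hol$-invariant subspaces. By the Ambrose--Singer theorem and the Bianchi identity, $\hol$ is the sum of an ideal acting trivially on $E^\perp$ and an ideal acting trivially on $E$. Since $E_0=0$, we have $E'=\hol\cdot E'$, and therefore $E'=(E'\cap E)\oplus(E'\cap E^\perp)$. So $E+E'$ is spacelike. Consequently there is a largest spacelike $\hol$-invariant subspace. It is non-zero by the claim, and it is preserved by the full holonomy group. Proposition~\ref{product} and Lemma~\ref{covers} finish the proof.
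\end{proof}

\begin{theorem}\label{thmB}
Let $(M,g)$ be a smooth closed connected manifold of indefinite signature $(p,q)$ and dimension $n\geq3$. Assume one of the following:
\begin{enumerate}
\item[(a)] a finite cover has a parallel non-degenerate distribution other than zero and the tangent bundle, and $\widetilde M$ is not homothetic to the Einstein universe;
\item[(b)] $n\geq6$ and a finite cover is pseudo-K\"ahler;
\item[(c)] $n\geq5$ and the restricted holonomy group is irreducible and different from $\mathrm{SO}_0(p,q)$.
\end{enumerate}
Then $\Isom(M,g)$ has finite index in $\Conf(M,g)$. In particular, the conformal group is inessential and every conformal vector field is Killing.
\end{theorem}

\begin{proof}
Cases (a) and (b) follow from Propositions~\ref{product} and~\ref{kaehler}, together with Lemma~\ref{covers}. Consider case (c).

If $g$ is locally symmetric, its Ricci endomorphism is parallel, and by Schur's lemma it generates $\R$ or $\C$. So $g$ is Einstein or has a parallel symmetric complex structure, and Lemma~\ref{einstein} or Proposition~\ref{norden} applies.

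Otherwise we use Berger's classification \cite{be}, in its corrected form (see \cite{br}). It leaves two possibilities for the restricted holonomy group. It may be one of
\begin{gather*}
\mathrm{SU}(r,s),\quad \mathrm{Sp}(r,s),\quad \mathrm{Sp}(r,s)\mathrm{Sp}(1),\quad \mathrm{Sp}(r,\R)\mathrm{SL}(2,\R),\\
\mathrm G_2^*,\quad \mathrm{Spin}_0(4,3).
\end{gather*}
In these cases $g$ is Einstein, and Lemma~\ref{einstein} applies. Or it is one of
$$\mathrm U(r,s),\quad \mathrm{SO}(r,\C),\quad \mathrm{Sp}(r,\C)\mathrm{SL}(2,\C),\quad \mathrm G_2^\C,\quad \mathrm{Spin}(7,\C).$$
Each of these has commutant $\C$, so a cover of degree at most two carries a parallel complex structure. This structure is skew-symmetric for $\mathrm U(r,s)$ and symmetric for the other groups. We conclude by Propositions~\ref{kaehler} and~\ref{norden} and Lemma~\ref{covers}.
\end{proof}

\begin{remark}
The exceptions are necessary. The product $(S^p\times S^q,-g_{S^p}+g_{S^q})$ carries the essential action of $\mathrm O(p+1,q+1)$. For $p=q=2$ it is pseudo-K\"ahler, so the bound $n\geq6$ in (b) is sharp.
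\end{remark}

\section{An essential manifold with a parallel form}

Finally, we show that Theorem~\ref{thmA} has no analogue in arbitrary signature. We start from the local metric used by Frances \cite{fr}. It is compactified differently, by means of hyperbolic toral automorphisms, as in the construction of Matveev and Nikolayevsky \cite{mn}.

\begin{prop}\label{example}
There is a closed manifold of signature $(6,6)$ with a non-zero parallel $6$-form, nowhere vanishing Weyl tensor and essential conformal group.
\end{prop}

\begin{proof}
On $(\R^4\setminus\{0\})\times\R^8$, with coordinates $u_i$ on the first factor, consider
$$g_0:=2\sum_{i=1}^4\di u_i\,\di x_i+2\sum_{j=1}^2\di y_j\,\di z_j+u_2^2\,\di u_1^2 .$$
Its curvature is a non-zero constant multiple of $(\di u_1\wedge\di u_2)^{\otimes2}$. This tensor is trace-free, so the Weyl tensor has no zeros. Put $\varepsilon:=(3+\sqrt5)/2$. Let $\gamma$ and $f$ multiply each coordinate by the power of $\varepsilon$ with the following exponent:
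$$\begin{array}{c|cccc|cccc|cc|cc}
&u_1&u_2&u_3&u_4&x_1&x_2&x_3&x_4&y_1&y_2&z_1&z_2\\ \hline
\gamma&1&1&15&7&3&3&-11&-3&-3&-7&7&11\\
f&0&1&8&3&2&1&-6&-1&-2&-4&4&6
\end{array}$$
Then $\gamma^*g_0=\varepsilon^4g_0$ and $f^*g_0=\varepsilon^2g_0$. On each of the planes $(x_1,y_1)$, $(z_1,y_2)$, $(z_2,x_3)$, $(x_2,x_4)$, both maps act by powers of $\mathrm{diag}(\varepsilon,\varepsilon^{-1})$. This matrix is conjugate to $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so $\gamma$ and $f$ preserve a lattice $\Lambda\subset\R^8$. The quotient
$$M:=\big((\R^4\setminus\{0\})\times\R^8/\Lambda\big)/\langle\gamma\rangle$$
is a closed manifold. The map $f$ descends to $M$. It fixes the point with $u_1=1$ and all other coordinates zero, and multiplies the metric there by $\varepsilon^2\neq1$. So it preserves no metric in the conformal class.

Define a smooth function $r(u)>0$ by $\sum_i u_i^2r^{-2a_i}=1$, where $(a_i)=(1,1,15,7)$. Then $r\circ\gamma=\varepsilon r$, so $g:=r^{-4}g_0=e^{2\varphi}g_0$ descends to $M$. The $6$-vector
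$$\Pi:=\partial_{x_1}\wedge\dots\wedge\partial_{x_4}\wedge\partial_{z_1}\wedge\partial_{z_2}$$
is parallel for $g_0$. Its $6$-plane contains $\nabla\varphi$ and is annihilated by $\di\varphi$. By \eqref{change}, $\nabla^g_X\Pi=5\,\di\varphi(X)\Pi$. Hence $e^{-5\varphi}\Pi=r^{10}\Pi$ is parallel for $g$. Since $\gamma_*\Pi=\varepsilon^{10}\Pi$, the field $r^{10}\Pi$ descends to $M$, and its dual is the required form.
\end{proof}

\end{document}
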